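# A coupling-independent ceiling on $B\to\eta'K$ in supersymmetry without R parity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask how far R-parity violation can raise the branching ratio of $B\to\eta'K$ when all its couplings are present, with arbitrary phases and sfermion masses. Assuming the quark-line rule for the new operators, but not factorization, we show that one combination of the $K^0\eta'$, $K^0\eta$ and $K^0\pi^0$ amplitudes is blind to every coupling product but one. This gives a sharp ceiling on $B\to\eta'K$, which the earlier supersymmetric solutions cannot exceed for any values of their couplings. In factorization, the remaining product raises the ceiling only if the theory without it overshoots $B\to\pi K$. We then derive a bound with all products present together. For the earlier solutions to fit current data, the Standard Model must itself supply at least $(38\pm10)\%$ of the $K^0\pi^0$ amplitude in the blind combination.

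## 1. Introduction

The $B$ factories have now measured all eight $B\to K\pi$, $K\eta$ and $K\eta'$ modes [1]. The branching ratio (BR) of $B^0\to\eta'K^0$ is more than six times that of $\pi^0K^0$, and about fifty times that of $\eta K^0$.

Choudhury, Dutta and Kundu (CDK) proposed that the large rate comes from R-parity ($R_p$) violating supersymmetry [2]. They used factorization and took one real product of couplings at a time. Two products were found to work, $\lambda'_{i22}\lambda'_{i23}$ and $\lambda'_{i11}\lambda'_{i23}$. Later papers added phases and the product $\lambda'_{i22}\lambda'_{i32}$, and again found solutions [3,4]. Such products are bounded by meson mixing, but cancellations among couplings can relax those bounds [5].

Meanwhile, QCD factorization has shown that the Standard Model (SM) can accommodate the rate, within large errors [6]. Global flavour-symmetry fits that include $\eta$ and $\eta'$ remain under discussion [7]. None of this work determines what $R_p$ violation can do when its couplings are unrestricted.

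Our starting point is Lipkin's use of flavour topology [8]. His sum rule,
$$\Gamma(K^+\eta')+\Gamma(K^+\eta)\le\Gamma(K^+\pi^0)+\Gamma(K^0\pi^+),$$
assumes that $s\bar s$ pairs are made no more readily than light pairs. Sneutrino exchange violates exactly this assumption, so we need a relation from which the $s\bar s$ amplitude drops out. Within the SM, such relations can be read off from the usual topological decompositions [6,9]. Gronau and Rosner have also noted which topologies different new operators can feed [9].

The new results here are three bounds, Eqs. (8), (11) and (16). The first shows that the solutions of Refs. [2–4], alone or combined, cannot raise the ceiling on $B\to\eta'K$. The other two cover the one remaining product.

Section 2 sorts the operators by their $u$-quark content. Section 3 derives the bounds. Section 4 compares them with data and examines our assumptions, and section 5 concludes.

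## 2. Effective Hamiltonian for $b\to s$ decays

### 2.1 SM Hamiltonian

We write ${\cal H}={\cal H}_{\rm SM}+{\cal H}_{R_p}$. In sections 3.1 and 3.2 the matrix elements of ${\cal H}_{\rm SM}$ are arbitrary. They may include charm loops, gluonic couplings of the $\eta'$ and any amount of $SU(3)$ breaking. Where we use factorization, $\xi$ denotes the effective value of $1/N_c$.

### 2.2 The $R_p$-violating Hamiltonian

The relevant superpotential terms are $\lambda'_{ijk}L_iQ_jD^c_k$ and $\lambda''_{ijk}U^c_iD^c_jD^c_k$. We keep all tree-level $b\to sq\bar q$ operators with $q=u,d,s$. Operators with a heavy quark pair reach our final states only through a loop, and we omit them along with other loop effects of the new couplings.

Consider $\lambda'$ first. Squark exchange gives semileptonic operators, and sneutrino exchange involves down-type quarks only. A $u$ field can therefore arise only from charged-slepton exchange. Each slepton vertex joins a left-handed up-type quark to a right-handed down-type quark, so there is exactly one $b\to su\bar u$ operator, $(\bar s_Ru_L)(\bar u_Lb_R)$. In the down-quark mass basis its coefficient is $-c$, where
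$$
c=\sum_i\frac{\tilde\lambda_{i2}\tilde\lambda^*_{i3}}{m^2_{\tilde e_i}},\qquad 
\tilde\lambda_{ik}=\sum_jV^*_{uj}\lambda'_{ijk}. \tag{1}
$$
Without CKM mixing, $c$ is the product $\lambda'_{i12}\lambda'^*_{i13}/m^2_{\tilde e_i}$, or $8u^R_{112}$ in the notation of CDK. Slepton mixing and QCD running change the value of $c$, which we leave free.

For $\lambda''$, up-squark exchange gives only $b\to sd\bar d$. With flavour-diagonal down-squark masses, antisymmetry leaves $\lambda''_{112}\lambda''^*_{113}$ as the only source of $b\to su\bar u$. Dinucleon decay makes this product negligible [10], and we drop it, as CDK did.

Completing the $u$-quark operator to an isoscalar, we obtain
$$
{\cal H}_{R_p}=-c\,O+{\cal H}',\qquad 
O=\sum_{q=u,d}(\bar s_Rq_L)(\bar q_Lb_R). \tag{2}
$$
Here ${\cal H}'$ contains no $u$ field. This is the only property of ${\cal H}'$ that we need. Its $b\to sd\bar d$ and $b\to ss\bar s$ operators may have any Dirac and colour structure and any complex coefficients.

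The solutions of Refs. [2–4] all lie in ${\cal H}'$. The $V_{us}^2$-suppressed value of $c$ induced by $\lambda'_{i22}\lambda'_{i23}$, which those papers neglect, is covered by section 3.2.

## 3. $B\to K\pi$ and $B\to K\eta^{(\prime)}$ modes

We assume isospin symmetry of QCD and use the quark-flavour basis [11]:
$$
\pi^0=\frac{u\bar u-d\bar d}{\sqrt2},\quad 
\eta_q=\frac{u\bar u+d\bar d}{\sqrt2},\quad 
\eta_q=\sin\phi\,\eta'+\cos\phi\,\eta,\quad 
s\bar s=\cos\phi\,\eta'-\sin\phi\,\eta. \tag{3}
$$

Our hadronic assumption is the quark-line (OZI) rule, applied to the new operators only.

> **(Q)** In matrix elements of ${\cal H}_{R_p}$, the $\pi^0$, $\eta$ and $\eta'$ are produced through the flavour components in Eq. (3). Apart from the $\eta$–$\eta'$ mixing itself, we neglect hairpin diagrams, in which the neutral meson is attached to the rest of the diagram by gluons alone.

All other diagrams are kept, with any number of gluons. They include non-factorizable emission, penguin contractions and annihilation.

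Let $M_P$ be the amplitude for $\bar B^0\to\bar K^0P$, and $M_P^{CP}$ its CP conjugate. Define
$$
M_q=\sin\phi\,M_{\eta'}+\cos\phi\,M_\eta,\qquad N=M_q+M_{\pi}, \tag{4}
$$
where $\pi$ stands for $\pi^0$. CP-averaged rates measure the norm
$$
\|M\|=\Big[\tfrac12\big(|M|^2+|M^{CP}|^2\big)\Big]^{1/2}.
$$
We normalize the amplitudes so that
$$
\|M_P\|^2=10^6\,BR(B^0\to K^0P)/\rho_P . \tag{5}
$$
The phase-space ratios are $\rho_\pi=1$, $\rho_\eta=0.989$ and $\rho_{\eta'}=0.967$. Rates of charged $B$ mesons are also divided by $\tau_{B^+}/\tau_{B^0}=1.076$.

### 3.1 Operators without $u$ quarks

By Eqs. (3) and (4), a new operator contributes to $N$ the amount
$$
\sqrt2\,M\big(\bar B^0\to\bar K^0\,[u\bar u]\big). \tag{6}
$$
Neither $\bar B^0=b\bar d$ nor $\bar K^0=s\bar d$ has a valence $u$ quark. The $u$ line of the neutral meson must therefore either pass through the weak vertex or close on the meson itself.

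For ${\cal H}'$ the first option is absent, and the second is a hairpin. Hence, for $c=0$,
$$
N=N_{\rm SM}, \tag{7}
$$
and the same holds for the CP-conjugate decays.

Now write $\sin\phi\,M_{\eta'}=N-M_\pi-\cos\phi\,M_\eta$ and apply the triangle inequality. This gives our first bound.

**Result 1.** *Assume* (Q) *and $c=0$. For all values of the remaining couplings, masses and strong phases,*
$$
\sin\phi\,\|M_{\eta'}\|\le\cos\phi\,\|M_\eta\|+\|M_\pi\|+n,\qquad n\equiv\|N_{\rm SM}\|. \tag{8}
$$

The bound is sharp. Take real amplitudes with $M_\pi<0$ and $N_{\rm SM}\ge0$. A $b\to ss\bar s$ operator can shift $(M_{\eta'},M_\eta)$ by $t(\cos\phi,-\sin\phi)$ while leaving $M_\pi$ fixed. Once $t$ is large enough that $M_\eta\le0$, Eq. (8) is an equality. From then on, any further gain in $\eta'K$ requires a larger $\eta K$ rate.

The second CDK solution, $\lambda'_{i11}\lambda'_{i23}$, appears to evade Eq. (7). The reason is that Ref. [2] evaluates $\langle\eta'|\bar d\gamma_5d|0\rangle$ without the axial anomaly. In the notation of Ref. [6], the anomalous Ward identity is
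$$h^q_P=m_P^2f^q_P+\sqrt2\,a_P,$$
where $h^q_P/m_q$ is proportional to the pseudoscalar density and $a_P$ is the gluonic matrix element. The two terms nearly cancel, leaving $h_P^q\simeq m_\pi^2f_P^q$ at leading order in the chiral and $1/N_c$ expansions. Keeping only the first term overestimates the amplitude by $m^2_{\eta'}/m^2_\pi\simeq50$. With the anomaly included, this operator obeys Eq. (7).

### 3.2 The operator with $u$ quarks

Let $e$ be the matrix element of $O$ for $\bar K^0[u\bar u]$. By isospin, the same emission amplitude $e$ occurs in $\bar K^0[d\bar d]$. Write the full matrix element for that state as $p+e$.

The operator $O$ then contributes $-p/\sqrt2$ to $M_\pi$ and $\sqrt2\,e$ to $N$. Define the hadronic ratio
$$
\kappa=-2e/p. \tag{9}
$$
It does not depend on the couplings. Since QCD conserves CP, it is the same for $B$ and $\bar B$.

Let $M_\pi^{(0)}$ be the amplitude with $c$ set to zero and ${\cal H}'$ held fixed. Eliminating $c$ gives $N=N_{\rm SM}+\kappa\,(M_\pi-M^{(0)}_\pi)$, or
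$$
M_q=N_{\rm SM}-\big[(1-\kappa)M_\pi+\kappa M_\pi^{(0)}\big]. \tag{10}
$$
The triangle inequality now gives the second bound.

**Result 2.** *Assume* (Q). *For any complex $c$ and any ${\cal H}'$,*
$$
\sin\phi\,\|M_{\eta'}\|\le\cos\phi\,\|M_\eta\|+|1-\kappa|\,\|M_\pi\|+|\kappa|\,\|M^{(0)}_\pi\|+n. \tag{11}
$$
*In particular, if $0\le\kappa\le1$ and $\|M_\pi^{(0)}\|\le\|M_\pi\|$, then Eq. (8) holds unchanged.*

It remains to evaluate $\kappa$. After a Fierz transformation, $O$ is proportional to the parity image of the $u,d$ part of the SM penguin operator $O_6$. Parity gives a sign common to all two-pseudoscalar modes, and this sign cancels in Eq. (9).

In factorization, $O_6$ contributes $+r_\chi C_6$ to kaon emission and $-\xi C_6$ to neutral-meson emission (Eqs. (13)–(15) of Ref. [6]). Therefore
$$
\kappa=\frac{2\xi}{r_\chi}\,\frac{f_\pi F^{B\to K}}{f_KF^{B\to\pi}}\simeq1.46\,\xi,\qquad 
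r_\chi=\frac{2m_K^2}{m_b(m_s+m_q)}. \tag{12}
$$
We have used $r_\chi(m_b)=1.45$, $f_\pi/f_K=0.836$, $F^{B\to K}=0.33$ and $F^{B\to\pi}=0.26$. Thus $\kappa=0.49$ for $\xi=1/3$, and $0\le\kappa\le1$ for all $0\le\xi\le0.68$.

In this range, the bracket in Eq. (10) is a convex combination of the two pion amplitudes. The operator $O$ can raise the ceiling only by cancelling part of an excessive $\pi K$ amplitude.

This conclusion is stable under the known $O(\alpha_s)$ corrections to $e$ [12]. For asymptotic distribution amplitudes and $\alpha_s=0.22$, they multiply $e$ by
$$
1+\frac{C_F\alpha_s}{4\pi}\Big(\frac{13}{2}+3i\pi\Big)-h\simeq1.15+0.22\,i-h,
$$
where $h$ is the spectator-scattering term. For $\xi=1/3$ and $0\le h\le1$, one finds $|1-\kappa|+|\kappa|<1.07$.

### 3.3 All couplings together

Equation (11) leaves one possibility open. The $b\to sd\bar d$ operators could enlarge $M_\pi^{(0)}$, while $O$ brings it back to the measured value. To constrain this, we use the other $K\pi$ modes.

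In this subsection only, we adopt the CDK scheme: factorization with real $\xi$, and no annihilation or penguin contractions of the new operators. We also neglect SM annihilation, use Eq. (3) for the SM amplitudes, and take $0\le\kappa\le1$.

Consider $\bar B$ decays alone, and set
$$
X=M(K^-\pi^+),\quad Y=M(\bar K^0\pi^-),\quad Z=-\sqrt2\,M_\pi,\quad W=\sqrt2\,M(K^-\pi^0).
$$
Isospin gives $X+Y=Z+W$. The squared moduli $x,y,z,w$ of these four amplitudes are measured.

In this scheme ${\cal H}'$ does not contribute to $X$, while $O$ contributes $p$. Hence
$$N=N_{\rm SM}-\kappa(X-X_{\rm SM})/\sqrt2 .$$
The amplitude for $B^-\to K^-[u\bar u]$ is kaon emission plus $u\bar u$ emission, which equals $X+N/\sqrt2$. Let $M_q^-$ denote the charged analogue of $M_q$. Then
$$
\begin{aligned}
\sqrt2\,M_q&=(Z-\kappa X)+\kappa X_{\rm SM}+\sqrt2\,N_{\rm SM},\\
\sqrt2\,M_q^-&=\big((2-\kappa)X-W\big)+\kappa X_{\rm SM}+\sqrt2\,N_{\rm SM}.
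\end{aligned} \tag{13}
$$
Expanding the squares of the first terms gives
$$
\begin{aligned}
|Z-\kappa X|^2&=(1-\kappa)z-\kappa(1-\kappa)x+\kappa|Z-X|^2,\\
|(2-\kappa)X-W|^2&=(1-\kappa)\big[(2-\kappa)x-w\big]+(2-\kappa)|W-X|^2.
\end{aligned} \tag{14}
$$

The rates fix neither $|Z-X|$ nor $|W-X|$. They do, however, force one of the two to be small.

To see this, assume ${\rm Re}(XY^*)\ge0$. This fails only if $|X-Y|^2>x+y$, which would require an isospin-violating amplitude larger than the whole penguin amplitude. Choose the overall phase so that $s=X+Y$ is positive. Then $s^2\ge x+y$. Write
$$
X,\,Y=\tfrac s2\pm(\alpha_1+i\alpha_2),\qquad Z,\,W=\tfrac s2\pm(\beta_1+i\beta_2).
$$
The four rates give
$$
\alpha_1=\frac{x-y}{2s},\qquad\beta_1=\frac{z-w}{2s},\qquad 
\beta_2^2-\alpha_2^2=\frac{z+w-x-y}{2}-(\beta_1^2-\alpha_1^2).
$$

One of $Z-X$ and $W-X$ has an imaginary part of modulus $\big||\beta_2|-|\alpha_2|\big|$. The square of this is at most $|\beta_2^2-\alpha_2^2|$. The real part of either difference has modulus at most $|\alpha_1|+|\beta_1|$. Moreover,
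$$(|\alpha_1|+|\beta_1|)^2+|\beta_1^2-\alpha_1^2|\le4\max(\alpha_1^2,\beta_1^2).$$
Combining these statements,
$$
\min\big(|Z-X|^2,|W-X|^2\big)\le\delta\equiv\frac{|z+w-x-y|}{2}+\frac{\max\{(x-y)^2,(z-w)^2\}}{x+y}. \tag{15}
$$
Inserting Eq. (15) into Eqs. (13) and (14) gives the third bound.

**Result 3.** *Under the assumptions of this subsection, and for arbitrary complex couplings, at least one of the following inequalities holds:*
$$
\begin{aligned}
\sqrt2\,|M_q|&\le\sqrt{(1-\kappa)z-\kappa(1-\kappa)x+\kappa\delta}+\kappa|X_{\rm SM}|+\sqrt2\,|N_{\rm SM}|,\\
\sqrt2\,|M^-_q|&\le\sqrt{(1-\kappa)[(2-\kappa)x-w]+(2-\kappa)\delta}+\kappa|X_{\rm SM}|+\sqrt2\,|N_{\rm SM}|.
\end{aligned} \tag{16}
$$

If the four rates are equal, then $\delta=0$ and both square roots reduce to $(1-\kappa)|X|$. In that limit, and for $|X_{\rm SM}|\le|X|$, no choice of couplings lifts both the neutral and the charged mode above the ceiling.

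## 4. Analysis

Table 1 lists our inputs. We use the lattice value $\phi=39.3(2.0)^\circ$ [13] and add errors in quadrature.

| Mode | $BR\times10^6$ | $A_{CP}$ | Mode | $BR\times10^6$ | $A_{CP}$ |
|---|---|---|---|---|---|
| $K^0\eta'$ | $66\pm4$ | $0.08\pm0.04$ | $K^+\eta'$ | $70.4\pm2.5$ | $0.004\pm0.011$ |
| $K^0\eta$ | $1.23^{+0.27}_{-0.24}$ | left free | $K^+\eta$ | $2.4\pm0.4$ | $-0.37\pm0.08$ |
| $K^0\pi^0$ | $10.1\pm0.4$ | $0.00\pm0.08$ | $K^+\pi^0$ | $13.2\pm0.4$ | $0.027\pm0.012$ |
| $K^+\pi^-$ | $20.0\pm0.4$ | $-0.083\pm0.003$ | $K^0\pi^+$ | $23.9\pm0.6$ | $-0.003\pm0.015$ |

*Table 1: Branching ratios and direct CP asymmetries [1]. The asymmetries enter only in Eq. (16).*

We begin with Eq. (8). The data give $\|M_{\eta'}\|=8.26$, $\|M_\eta\|=1.12$ and $\|M_\pi\|=3.18$. Hence
$$
n\ \ge\ 5.23-0.86-3.18=1.19\pm0.31, \tag{17}
$$
which is $(38\pm10)\%$ of $\|M_\pi\|$. The SM must provide this amount whether or not ${\cal H}'$ is present. Table 2 shows what happens if it provides less.

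| $n$ | Largest $K^0\eta'$, Eq. (8) | Smallest $K^0\eta$, Eq. (8) | Smallest $K^0\pi^0$ at $c=0$, Eq. (11) |
|---|---|---|---|
| 0 | 39 | 7.0 | 31 |
| 0.4 | 48 | 4.5 | 23 |
| 0.8 | 56 | 2.6 | 16 |
| Measured | 66 | 1.23 | 10.1 |

*Table 2: Bounds on $BR\times10^6$, with the other rates at their central values. The ceilings in the second column are uncertain by about 11%. The last column applies if $O$ is to make up the deficit, with $\kappa=0.49$.*

In factorization, $N_{\rm SM}$ comes from $u\bar u$ emission alone. It equals $\sqrt2$ times
$$\frac{G_F}{\sqrt2}\,m_B^2f_\pi F^{B\to K}\big[V_{ub}V^*_{us}\,a_2-V_{tb}V^*_{ts}\,(a_3-a_5-a_7+a_9)\big],$$
up to a phase. The effective coefficients listed in Ref. [4] give
$$a_2=-0.33+1.16\,\xi,\qquad a_3-a_5-a_7+a_9=-0.0040+0.0135\,\xi.$$
With $|V_{tb}V_{ts}|=0.041$ and $|V_{ub}V_{us}/V_{tb}V_{ts}|=0.021$, we obtain in our units
$$
|N_{\rm SM}|\le53\,\big(|a_3-a_5-a_7+a_9|+0.021\,|a_2|\big). \tag{18}
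$$
This is $0.6$, $0.1$ and $0.4$ for $\xi=0$, $1/3$ and $1/2$. Nonet breaking in the SM amplitude, estimated from $f_q/f_\pi\simeq1.06$ [13], could add about $0.2$. All these values lie below the central value in Eq. (17).

The CDK benchmarks illustrate the bound. They give $BR(K^0\eta')=76\times10^{-6}$ together with $BR(K^0\eta)=7\times10^{-6}$ [2]. The second number was allowed in 1998, but it is more than five times the present value. Equation (8) shows that changing the couplings or their phases cannot remove this correlation.

Could $O$ help instead? The last column of Table 2 shows that the theory without it would have to overshoot $B^0\to K^0\pi^0$ considerably. The central SM prediction in QCD factorization is about $7\times10^{-6}$ [14]. This is below the measurement, although its upward uncertainty is large.

We turn to the general case, Eq. (16). For $\bar B$ decays, Table 1 gives
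$$(x,y,z,w)=(18.3,\ 22.1,\ 20.2,\ 25.2),\qquad\delta=3.1.$$
Since $|M_q|\ge\sin\phi\,|M_{\eta'}|-\cos\phi\,|M_\eta|$, the data require $|M_q|\ge4.22$ and $|M_q^-|\ge4.30$. For the first number we have allowed the least favourable CP asymmetry in $K^0\eta$.

Suppose that the SM does not overshoot the averaged $K^+\pi^-$ rate, so that $|X_{\rm SM}|^2\le20$. For $\xi=1/3$, the two inequalities then require $|N_{\rm SM}|\ge0.77$ and $|N_{\rm SM}|\ge1.03$ respectively. One of them must hold, so
$$
|N_{\rm SM}|\ge0.8\pm0.4 \tag{19}
$$
with all couplings free. Equation (18) allows only $0.1$. For $\xi=0$ and $1/2$ the required values are $1.0$ and $0.5$, against the allowed $0.6$ and $0.4$. Present errors therefore disfavour the fully general case but do not exclude it.

How reliable is (Q)? Suppose a violation lets a fraction $\epsilon$ of the new amplitude leak into $N$. Then the right side of Eq. (8) grows by $\epsilon$ times the norm of that amplitude. For a factorized $b\to ss\bar s$ operator, $\epsilon$ is the sine of the difference between $\phi$ and the angle defined by the strange currents.

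The decay constants used by CDK give $37.9^\circ$ for the axial current and $39.0^\circ$ for the pseudoscalar density. Both agree with the lattice angle, which is itself extracted from pseudoscalar matrix elements. Even for $\epsilon=0.06$, supplying Eq. (17) would take a new amplitude of norm 20. That is more than twice the entire $\eta'K$ amplitude.

A much larger violation has been proposed by Gérard and Kou, who enhance $\langle\eta'|\bar s\gamma_5s|0\rangle$ by about 60% [15]. Assumption (Q) would fail in that case. The same matrix element would then enhance the SM penguin as well.

The proof of Eq. (7) also applies with $K^{*0}$ in place of $K^0$, which provides a check. The $K^{*0}\eta$, $K^{*0}\eta'$ and $K^{*0}\pi^0$ branching ratios are $15.9\pm1.0$, $2.8\pm0.6$ and $3.3\pm0.6$, in units of $10^{-6}$ [1]. With P-wave phase space and the roles of $\eta$ and $\eta'$ exchanged, they require only $n\ge0.2\pm0.3$.

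Finally, Eq. (17) is not evidence against the SM. The charm-loop and two-gluon effects of Ref. [6] contribute to $N_{\rm SM}$ and are absent from Eq. (18). Our bound shows that effects of this kind are needed, and that ${\cal H}'$ cannot replace them.

## 5. Conclusion

We have removed the restriction to one real product of couplings from the $R_p$-violating analysis of $B\to\eta'K$. Under the quark-line rule, and without factorization, every $b\to sd\bar d$ and $b\to ss\bar s$ operator drops out of $\sin\phi\,M_{\eta'}+\cos\phi\,M_\eta+M_\pi$. The resulting ceiling is sharp, and it applies to both CDK solutions and to their later extensions. If the SM falls short in this combination, no choice of those couplings fits the measured rates.

One product, essentially $\lambda'_{i12}\lambda'^*_{i13}$, does enter the combination. In factorization it helps only by cancelling an excess in $B\to\pi K$, and Eq. (16) limits its effect with all other couplings present. Better measurements of $\phi$, of the $\eta K$ modes and of the CP asymmetry in $K^0\pi^0$ would sharpen that last bound. New physics that raises the ceiling directly would need other $b\to su\bar u$ operators or gluonic operators.
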